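\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\begin{center}
{\LARGE\bf Deformation Functions of Any Period Creating or\\[4pt]
Destroying Any Number, Even or Odd, of Kinks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2in}

\noindent{\bf Abstract:}
Khare and Saxena found a self-inverse deformation function that changes the
number of kinks by any even number, and asked whether other periods and other
changes are possible. We answer these questions for rational and for polynomial
potentials. Firstly, we show that every periodic deformation of rational
potentials is a M\"obius transformation of a rational function of the field.
Next, we prove that for kink bearing polynomial potentials the period must be
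two, except within the $\phi^4$ model, and that the parity of the kink number is
conserved. We determine exactly which pairs of kink numbers occur. For an odd
number $k$ of kinks the partner has at most $(k^2+3)/4$, and this bound is sharp.
Finally, we show that smooth rational potentials escape these restrictions. One
involution connects any two kink numbers, and for every $N\ge3$ one explicit
function of period $N$ takes a potential through any prescribed sequence of kink
numbers $k_0,\dots,k_{N-1}\ge5$. The threshold five cannot be lowered.

\section{Introduction}

Scalar field theories with several degenerate vacua arise in the description of
successive phase transitions and of long-range forces between solitons
\cite{Lohe,KCS,review}. A standard way to relate their kinks is the deformation
procedure of Bazeia, Losano and Malbouisson \cite{blm}. It has been used, for
instance, to obtain polynomial models with arbitrarily many vacua from the
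$\phi^4$ model \cite{bglm} and, by iteration, to construct multikink profiles
\cite{dbd}.

Generalizing a function of Bazeia and Losano \cite{bl}, Khare and Saxena
\cite{KS} studied
\be\label{ks}
f(\phi)=(1-\phi^{2n})^{1/2n}\,.
\ee
It has period two, and it exchanges polynomial potentials having $2$ and $2m+2$
kinks. They asked whether there are deformations of period $2^n$, of prime
period or of a multiple of a prime period, and whether a deformation can create
or destroy $n,2n,3n,\dots$ kinks. A fourth question, on changing the nature of a
kink tail, has since been answered by Gani and Moradi Marjaneh \cite{GM} (see
also \cite{bgg}). To our knowledge the others have remained open. The closest
construction is that of Bernardini and da Rocha \cite{bdr}, whose closed chains
of $N$ models use different deformation functions at different steps.

Here we consider closed chains generated by a single function. Our main example
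is
\be\label{fN}
f(\phi)=\frac{g}{1+\sqrt{1-g^2}}\,,\qquad
g=\frac{2\tau\phi\cos\alpha+(1+\phi^2)\sin\alpha}
{\tau\,[(1+\phi^2)\cos\alpha-2\tau\phi\sin\alpha]}\,,\qquad
\alpha=\frac{\pi}{N}\,,
\ee
which has period $N$ and, for suitable $\tau$, creates or destroys a prescribed
number of kinks at each step. We also prove that nothing of this kind is
possible with polynomial potentials.

The paper is arranged as follows. In Sec.~2 we derive a normal form for all
periodic deformations of rational potentials. It also yields the kinks that
could not be obtained by duality in \cite{KS}. In Sec.~3 we classify the
polynomial case and find all the pairs of kink numbers that it allows. In Sec.~4
we construct deformations of every period with prescribed kink numbers and show
that our lower bound on these numbers is optimal. Sec.~5 contains a summary and
some open questions.

\section{Formalism and General Properties of Periodic Deformations}

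For the Lagrangian density
${\cal L}=\frac12\phi_t^2-\frac12\phi_x^2-V(\phi)$, static kinks and antikinks
obey
\be\label{bps}
\frac{d\phi}{dx}=\pm\sqrt{2V(\phi)}\,.
\ee
By a {\it potential} we mean a nonzero real rational function that is finite and
nonnegative on the whole real line. Its real zeros are its vacua, and there is
one kink between each pair of adjacent vacua. The kink number $k$ is thus one
less than the number of vacua. As in \cite{KS}, antikinks are not counted. The
potential is {\it kink bearing} if $k\ge1$.

Let $f$ be a real $C^1$ function with $f'\ne0$ on an open interval $J$. We say
that $N\ge2$ distinct potentials $V_0,\dots,V_{N-1}$ form a {\it cycle of period
$N$} under $f$ if
\be\label{cycle}
V_{j+1}(\phi)=\frac{V_j[f(\phi)]}{[f'(\phi)]^2}\qquad(\phi\in J)\,,
\ee
with indices taken modulo $N$. This is the deformation rule of \cite{blm}: $f$
maps solutions of Eq.~(\ref{bps}) for $V_{j+1}$ to solutions for $V_j$. Being
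rational, $V_{j+1}$ is determined everywhere by its values on $J$. The same
convention is needed for the function (\ref{ks}), which is real only for
$|\phi|\le1$. We denote the kink number of $V_j$ by $k_j$, and the circle
$\R\cup\{\infty\}$ by $\T$.

Every cycle has the following properties.

\begin{enumerate}

\item {\it There are real rational functions $B,U_j$ and a real M\"obius
transformation $M$ of order exactly $N$ such that}
\be\label{nf}
B[f(\phi)]=M[B(\phi)]\,,\qquad V_j=\frac{U_j(B)}{B'^2}\,,\qquad
U_{j+1}=\frac{U_j(M)}{M'^2}\,.
\ee

The proof uses L\"uroth's theorem \cite{vdw}, which states that every field $K$
with $\R\subsetneq K\subseteq\R(\phi)$ is of the form $\R(B)$. This use of it is
a familiar device in the study of functional equations \cite{cm,pak}.

Let $K$ be the set of real rational functions $R$ for which there are real
rational functions $R_0=R,R_1,\dots,R_N=R$ with $R_{j+1}=R_j(f)$ on $J$. The
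$R_j$ are unique, $K$ is a field, and $\sigma:R\mapsto R_1$ is an automorphism
of $K$ that fixes the constants and satisfies $\sigma^N=1$. The factor $f'^2$
cancels from the ratios $V_{j+1}/V_j$, so $V_1/V_0\in K$. No two members of a
cycle are proportional, since $V_l=cV_j$ implies $c>0$ and, on iteration,
$c^N=1$. Hence $V_1/V_0$ is not constant and $K=\R(B)$.

An automorphism maps a generator to a generator, so $\sigma B=M(B)$ with $M$ a
real M\"obius transformation, and $M^N$ is the identity. Put $B_j=M^j(B)$.
Differentiating $B_{j+1}=B_j(f)$ and using Eq.~(\ref{cycle}), we find that
$H_j=V_jB_j'^2$ satisfies $H_{j+1}=H_j(f)$ and $H_N=H_0$. Therefore $H_0\in K$,
say $H_0=U_0(B)$, and $H_j=U_0(B_j)$. This is Eq.~(\ref{nf}) with
$U_j=U_0(M^j)/[(M^j)']^2$. The order of $M$ is $N$ because the $V_j$ are
distinct.

Conversely, Eq.~(\ref{nf}) implies Eq.~(\ref{cycle}) by the chain rule. We are
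free to make any real M\"obius change of the variable $u=B(\phi)$. Up to such a
change, $M$ is either a rotation of $\T$, without real fixed points, or the
reflection $u\to-u$, in which case $N=2$. The function (\ref{ks}) corresponds to
$B=\phi^{2n}$ and $M(u)=1-u$.

\item {\it The zeros of the $V_j$ are governed by those of the $U_j$.} Let
$\mu_U(a)$ be the order of $U$ at the complex point $a$, negative at a pole, and
put $\mu_U(\infty)=4-\deg U$. This is the order at $v=0$ of the transformed
function $v^4U(1/v)$. The orders add up to $4$ on the Riemann sphere. If $B$ has
local degree $e_p$ at $p$, then Eq.~(\ref{nf}) gives
\be\label{ord}
\mu_{V_j}(p)-2=e_p\,\bigl[\mu_{U_j}(B(p))-2\bigr]\,,\qquad
\mu_{U_{j+1}}(a)=\mu_{U_j}(M(a))\,.
\ee
Let $S$ be the set of points at which all the $\mu_{U_j}$ are positive. It is
invariant under $M$ and under complex conjugation. Now $\mu_{V_j}(p)\ge0$ at
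every finite real $p$, and at every finite complex $p$ if the potentials are
polynomials. At such points Eq.~(\ref{ord}) shows that
\begin{itemize}
\item[(a)] $B(p)$ is not a pole of any $U_j$;
\item[(b)] if $e_p\ge2$ then $B(p)\in S$, and if moreover $B(p)$ is a simple
zero of some $U_j$ then $e_p=2$;
\item[(c)] a real $p$ is a vacuum of $V_j$ exactly when $B(p)$ is a multiple
zero of $U_j$.
\end{itemize}

\item {\it Each potential sees the zeros of $U_j$ only through the window
$I=B(\R)\subseteq\T$.} Since $V_{j+l}\ge0$, the function $U_j$ is nowhere
negative on $M^l(I)$. The sets $I$ and $M(I)$ overlap in the arc $B(f(J))$.
Hence the closure $\hat I$ of $\bigcup_lM^l(I)$ is connected and $M$-invariant.
A rotation leaves no proper arc invariant. So either $\hat I=\T$, or $N=2$ and
we may take $M(u)=-u$ and $\hat I=[-t,t]$.

Whenever the $U_j$ are nowhere negative on $\T$, and in particular for $N\ge3$,
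their real zeros are multiple. Then (c) gives
\be\label{count}
k_j+1=\sum_{z\in Z_j}\nu(z)\,,\qquad Z_j=M(Z_{j+1})\,,
\ee
where $Z_j\subset\T$ is the zero set of $U_j$ and $\nu(z)$ is the number of
distinct finite real solutions of $B(\phi)=z$. Kinks are created and destroyed
as $M$ moves zeros between regions with different $\nu$.

\item {\it All the kinks of all $N$ potentials follow from one integral,}
\be\label{quad}
x=\pm\int^{M^j[B(\phi)]}\frac{du}{\sqrt{2U_0(u)}}\,.
\ee
Indeed, $u=M^j[B(\phi)]$ turns Eq.~(\ref{bps}) for $V_j$ into
$du/dx=\pm\sqrt{2U_0}$. This holds also where $f$ is not real. For the pair
\be
V_0=\tfrac12\phi^2(1-\phi^{4n})^2\,,\qquad
V_1=\tfrac12\phi^2(1-\phi^{2n})^2(2-\phi^{2n})^2
\ee
of \cite{KS} we have $U_0=2n^2u^2(1-u^2)^2$, with solutions
$u=\pm(1+e^{-4nx})^{-1/2}$. The negative solution is invisible to $V_0$, for
which $u=\phi^{2n}$. For $V_1$, where $u=1-\phi^{2n}$, it gives
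$\phi=[1+(1+e^{-4nx})^{-1/2}]^{1/2n}$, the kink from $1$ to $2^{1/2n}$. This
kink is known by direct integration \cite{kds}, but its derivation from the dual
model was left open in \cite{KS}.

\end{enumerate}

\section{Periods and Kink Numbers of Polynomial Potentials}

We first show that {\it every cycle of kink bearing polynomial potentials is of
one of the following types.}
\begin{itemize}
\item[(i)] {\it $N=2$, and there are real polynomials $P$ and $U\ge0$ with}
\be\label{pol}
P[f(\phi)]=-P(\phi)\,,\qquad V_0=\frac{U(P)}{P'^2}\,,\qquad
V_1=\frac{U(-P)}{P'^2}\,.
\ee
\item[(ii)] {\it $N=2$ and $k_0=k_1\le2$.}
\item[(iii)] {\it Every $V_j$ is a $\phi^4$ potential,
$c_j(\phi-a_j)^2(\phi-b_j)^2$.}
\end{itemize}
There are three cases to consider. We write $w=B(\infty)\in\T$.

\medskip\noindent{\bf Case 1: some $\mu_{U_j}$ is negative somewhere.}
By Eq.~(\ref{ord}) the same is true for every $j$. By property 2(a), the only
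preimage of such a point is $\phi=\infty$. So the point is $w$ for every $j$,
and $M(w)=w$. Thus $M$ is a reflection, and we may take $w=\infty$ and
$M(u)=-u$. Then $B$ and $U_0$ have no finite poles, so they are polynomials. The
window is unbounded, so $\hat I=\T$ and $U_0\ge0$. This is type (i).

In the remaining cases each $U_j$ has no poles and exactly four zeros on the
sphere, counted with multiplicity.

\medskip\noindent{\bf Case 2: the $U_j$ have no poles and are nonnegative on
$\T$.}
Since $V_j$ has vacua, $U_j$ has a real fourfold zero, or two real double zeros,
or one real double zero and a conjugate pair of simple zeros. The pattern is the
same for all $j$. The $U_j$ are not proportional, so $S$ is not the full zero
set. Hence $S$ is empty, a single real point, or a conjugate pair.

If $e_\infty=1$, then $\mu_{V_j}(\infty)\ge0$ by Eq.~(\ref{ord}). So
$\deg V_j\le4$, and having two vacua, $V_j$ is of type (iii). Assume therefore
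that $e_\infty\ge2$, and let $d=\deg B$. The Riemann--Hurwitz formula reads
\be\label{rh}
2d-2=(e_\infty-1)+\sum_{p\ne\infty}(e_p-1)\,,
\ee
and by property 2(b) only points over $S$ contribute to the sum. As
$e_\infty\le d$, the set $S$ is not empty.

Let $S=\{a\}$. Then $M(a)=a$, so $N=2$. Eq.~(\ref{rh}) forces $e_\infty=d$ and a
single point $p$ over $a$, which must be real. We may thus take $a=0$ and
$B=(\phi-p)^d$. Being kink bearing, each $V_j$ has vacua over exactly one
further zero of $U_j$. So $k_0=k_1=1$ for odd $d$ and $k_0=k_1=2$ for even $d$.
This is type (ii).

Let $S=\{\zeta,\bar\zeta\}$. These zeros are simple, so $e_p\le2$ for finite
$p$. The sum in Eq.~(\ref{rh}) is then at most $d$, and $e_\infty\ge d-1$. If
$e_\infty=d$, we may take $B$ to be a polynomial. It has no real critical point,
so it is injective on $\R$ and $V_j$ has at most one vacuum, a contradiction. If
$e_\infty=d-1$, all the points over $\zeta$ and $\bar\zeta$ are double, so
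$(B-\zeta)/(B-\bar\zeta)$ is the square of a rational function of degree $d/2$.
Since $w\ne\zeta,\bar\zeta$, that function has local degree $d-1$ at infinity.
This requires $d=2$ and $e_\infty=1$, contrary to our assumption.

\medskip\noindent{\bf Case 3: the $U_j$ have no poles and change sign on $\T$.}
By property 3 we have $N=2$, $M(u)=-u$ and $\hat I=[-t,t]$. Since $U_0$ has two
zeros of odd order, it has only one multiple zero, $b$. All the vacua of $V_0$
lie over $b$, and those of $V_1$ over $-b$. Between two adjacent vacua of $V_0$
the function $B$ has an extremum. By properties 2(b) and 2(c), its value belongs
to $S$ and is a simple zero of $U_0$. As $U_0$ changes sign there, this value is
$t$ or $-t$. Hence both $\pm t$ belong to $S$.

If $|b|<t$, then $U_0\propto(t^2-u^2)(u-b)^2$, with $b\ne0$ because $U_1$ is not
proportional to $U_0$. So $S=\{\pm t\}$. If $b=\pm t$, then $U_0$ has at most
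one zero besides $\pm t$. It is simple and so lies outside $[-t,t]$, and it can
belong to $S$ only if it is fixed by $M$. So $S\subseteq\{\pm t,\infty\}$. In
both situations every point of $S$ is a simple zero of $U_0$ or of $U_1$, whence
$e_p\le2$ for all finite $p$.

Let $\Omega$ be the Riemann sphere with $[-t,t]$ removed. It is simply
connected. As $w\in[-t,t]$, it contains no critical value of $B$ if $|b|<t$, and
at most the critical value $\infty$ if $b=\pm t$. Each component of
$B^{-1}(\Omega)$ is therefore mapped onto $\Omega$ with degree one in the first
situation and at most two in the second.

At a real point $p$, either $e_p=1$ and $|B(p)|<t$, or $e_p=2$ and $B(p)=\pm t$
is an extremum. In either event $B^{-1}([-t,t])$ coincides near $p$ with the
real axis. So all the points just above the real axis lie in one component
$\Omega'$ of $B^{-1}(\Omega)$. Take $\epsilon>0$ small. If $|b|<t$, each vacuum
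of $V_0$ has a nearby point of $\Omega'$ where $B=b+i\epsilon$ or
$B=b-i\epsilon$. If $b=\pm t$, each has a nearby point of $\Omega'$ where
$B=b(1+\epsilon)$. By the bounds on the degree, there are at most two vacua. The
same argument applies to $V_1$, so $k_0=k_1=1$. This is type (ii), and the
classification is complete.

\medskip
We can now determine all possible kink numbers. {\it Two positive integers
$(k_0,k_1)$ are the kink numbers of a cycle of two polynomial potentials if and
only if either both are even, or both are odd and $(k_0,k_1)$ is a sum of pairs
of the form}
\be\label{gen}
(1,1)\,,\qquad(d+m,\;dm+1)\,,\qquad(dm+1,\;d+m)\,,\qquad
d=3,5,7,\dots,\quad m=2,3,4,\dots
\ee

For necessity it is enough to consider type (i). Let $Z$ be the set of real
zeros of $U$, and call the components of $\R\setminus Z$ the gaps of $Z$. By
property 2(b), the values of $P$ at its real critical points lie in
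$T=Z\cap(-Z)$. So $\nu$ is constant on each gap of $T$, where it has the parity
of $\deg P$. The interval covered by a kink of $V_0$ is mapped by $P$ one-to-one
onto a bounded gap of $Z$, and every real preimage of a bounded gap lies in such
an interval. Hence
\be\label{gaps}
k_0=\sum_{\text{bounded gaps of }Z}\nu\,,\qquad
k_1=\sum_{\text{bounded gaps of }-Z}\nu\,.
\ee
If $\deg P$ is even, both numbers are even. If $\deg P$ is odd, both have the
parity of $|Z|-1$. Thus $k_1-k_0$ is always even.

Let $\deg P$ be odd, and group the terms of Eq.~(\ref{gaps}) according to the
gaps of $T$. On the unbounded gaps $\nu=1$, so together they contribute equally
to $k_0$ and $k_1$. So does a gap that is symmetric about the origin. The other
gaps come in pairs $\Gamma,-\Gamma$. Let $\nu=a$ on $\Gamma$ and $\nu=a+h$ on
$-\Gamma$, with $a$ odd and $h\ge0$ even, and let $Z$ cut these gaps into $p$
and $q$ pieces respectively. The pair contributes
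\be
\bigl(ap+(a+h)q,\;aq+(a+h)p\bigr)
\ee
to $(k_0,k_1)$. This is a multiple of $(1,1)$ if $h=0$ or $p=q$. If $h>0$ and
$p>q$, it equals $(d+m,dm+1)+c\,(1,1)$ with
\be
d=h+1\,,\qquad m=p-q+1\,,\qquad c=(a-1)(p-q)+2(aq-1)+h(q-1)\ge0\,.
\ee
For $p<q$ the two entries are interchanged. This proves necessity.

Conversely, all even pairs are obtained by a slight extension of the family in
\cite{KS}. Take the function (\ref{ks}) with $n=1$ and
\be
V_0=\tfrac12\phi^2(1-\phi^2)^2\prod_{i=1}^{k_0/2-1}(\phi^2-1-i)^2
\prod_{i=1}^{k_1/2-1}(\phi^2+i)^2\,.
\ee
Then $V_1$ is the same expression with $k_0$ and $k_1$ interchanged.

Next consider a sum of $c$ copies of $(1,1)$ and $r$ other pairs (\ref{gen})
with parameters $(d_i,m_i)$. We use a theorem of Davis \cite{davis}: given real
numbers $y_1>y_2<y_3>\cdots$, $n$ in all, there is a real polynomial of degree
$n+1$ with $n$ distinct real critical points at which it takes these values in
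order. Choose $P$ with the sequence formed by writing the two values $i,\,i-1$
a total of $(d_i-1)/2$ times, for $i=1,\dots,r$ in turn. For $r=0$ take
$P=\phi$. Then $\nu=d_i$ on $(i-1,i)$ and $\nu=1$ outside $[0,r]$.

Let $Z$ consist of $0,\pm1,\dots,\pm r$, of $c$ points greater than $r$ and, for
each $i$, of $m_i-1$ further points. These are placed in $(-i,1-i)$ for a pair
$(d_i+m_i,d_im_i+1)$, and in $(i-1,i)$ for the reversed pair. Put
$U=\frac12\prod_{z\in Z}(u-z)^2$. Every zero of $P'$ is simple and is a zero of
$\prod_z(\pm P-z)$, so both potentials (\ref{pol}) are polynomials. As $\deg P$
is odd, $P(f)=-P(\phi)$ defines a real involution for large $|\phi|$.
Eq.~(\ref{gaps}) gives the required kink numbers. If either construction yields
$V_0=V_1$, we multiply $U$ in Eq.~(\ref{pol}) by $1+(u-1)^2$, which separates
the two potentials without adding vacua. This proves sufficiency.

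It follows that {\it for odd $k_0$,}
\be\label{bound}
k_1\le\frac{k_0^2+3}{4}\,,
\ee
{\it and equality is attained for every odd $k_0$.} To see this, suppose that
$k_1>k_0$, and let $X$ and $X'$ be the sums of $d_i-1$ and of $m_i-1$ over the
summands of the form $(d_i+m_i,d_im_i+1)$. Then $X+X'\le k_0-2$ and
\be
k_1-k_0\le XX'\le\tfrac14(k_0-1)(k_0-3)\,,
\ee
which is Eq.~(\ref{bound}). If $k_1\le k_0$ the bound is immediate. Equality
holds for $(1,1)$, for $(3,3)$, and for $k_0\ge5$ when
$\{d,m\}=\{(k_0\pm1)/2\}$.

So a polynomial model with two kinks can have a partner with arbitrarily many,
whereas one with one or three kinks can neither gain nor lose any. The first
change between odd numbers is from five to seven. It is realized by
$P=2\phi^3+3\phi^2$ and $U=18u^2(u^2-1)^2(2u+1)^2$, which give
\be
V_{0,1}=\tfrac12\,\phi^2(\phi+1)^2(2\phi+3)^2(2\phi-1)^2(P+1)^2(2P\pm1)^2\,.
\ee
The two potentials share five vacua. In addition $V_0$ has one, where $P=-1/2$,
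while $V_1$ has three, where $P=1/2$.

\section{Kink Creating and Annihilating Deformations of Any Period}

We now allow the potentials to have poles away from the real axis. All the
potentials below are smooth and nonnegative and grow without bound as
$|\phi|\to\infty$. Their vacua are double zeros, so all the kink tails are
exponential.

We begin with period two and show that {\it the involution
\be\label{f2}
f(\phi)=\sqrt{\frac{\phi^2+1}{\phi^2-1}}
\ee
of the interval $(1,\infty)$ connects even potentials with any two kink numbers
$k_0,k_1\ge1$.} Write $k_0+1=a+2p$ and $k_1+1=b+2q$ with $a,b\in\{0,1\}$. Choose
distinct numbers $0<r_i<1<s_i$ and take
\be
V_0=\frac{\phi^{2a}(1+\phi^2)^{1+b}}{2(1+2\phi^2)^{k_0+k_1}}
\prod_{i=1}^{p}(\phi^2-r_i)^2\prod_{i=1}^{q}(\phi^2+s_i)^2\,.
\ee
Since $f'^2=4\phi^2/[(\phi^2+1)(\phi^2-1)^3]$, all powers of $\phi^2-1$ cancel
in Eq.~(\ref{cycle}), leaving
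\be
V_1=\frac{2^{b-2}\phi^{2b}(1+\phi^2)^{1+a}}{(1+3\phi^2)^{k_0+k_1}}
\prod_{i=1}^{p}\bigl[(1-r_i)\phi^2+1+r_i\bigr]^2
\prod_{i=1}^{q}\bigl[(1+s_i)\phi^2+1-s_i\bigr]^2\,.
\ee
These potentials have $a+2p$ and $b+2q$ vacua, as required, and both grow like
$\phi^6$. Their kinks lie outside the real domain of $f$ and are related through
Eq.~(\ref{quad}).

Now let $N\ge3$ and $\alpha=\pi/N$. Choose an integer $\ell$ with
$1\le\ell\le N-1$ and put
\be\label{theta}
\lambda=\frac{(2\ell+1)\alpha}{4}\,,\qquad\tau=\tan\lambda\,,\qquad
B(\phi)=\tan\Theta(\phi)=\frac{2\tau\phi}{1+\phi^2}\,,\qquad
M(\tan\theta)=\tan(\theta+\alpha)\,.
\ee
Angles are taken modulo $\pi$, with representatives in $(-\pi/2,\pi/2]$. The
function $B$ maps $[-1,1]$ onto $[-\tau,\tau]$, and
$B(e^{i\psi})=\tau/\cos\psi$. It therefore maps the closed curve formed by
$[-1,1]$ and the upper unit semicircle one-to-one onto $\T$. On this curve
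$f=B^{-1}\circ M\circ B$ has period exactly $N$. Where $-1<\phi<1$ and $|g|<1$,
it is the real increasing function (\ref{fN}). This set is nonempty because
$2\lambda>\alpha$.

Let $Y$ be a finite set of angles, none of them an odd multiple of $\alpha/4$,
and define
\be\label{VN}
V_j(\phi)=\frac{G[\Theta(\phi)+j\alpha]}{[\Theta'(\phi)]^2}\,,\qquad
G(\theta)=\tfrac12\cos^2(2N\theta)\prod_{z\in Y}\sin^2(\theta-z)\,.
\ee
As $\Theta(f)=\Theta+\alpha$ and $G$ has period $\pi$, these functions satisfy
Eq.~(\ref{cycle}). They are rational, because $G$ is a polynomial in
$\cos2\theta$ and $\sin2\theta$, and
\be
\Theta'=\frac{2\tau(1-\phi^2)}{D}\,,\qquad
e^{2i\Theta}=\frac{(1+\phi^2+2i\tau\phi)^2}{D}\,,\qquad
D=(1+\phi^2)^2+4\tau^2\phi^2\,.
\ee
The only possible real poles are at $\phi=\pm1$. There $\Theta\mp\lambda$ has a
double zero and $\cos2N\lambda=0$, so the numerator in Eq.~(\ref{VN}) vanishes
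to fourth order and $V_j$ has a double zero. At infinity $V_j$ grows like
$\phi^2$ if $j\alpha\in Y$ and like $\phi^4$ otherwise. If two of the $V_j$
coincide, we multiply $G$ by $(2+\cos2\theta)^2$. The complex zeros of this
factor make the $V_j$ distinct, and it changes nothing else that we use. In all
cases the integral (\ref{quad}), which is $\int d\theta/\sqrt{2G}$, is
elementary.

On the real line $\Theta$ takes each of the values $\pm\lambda$ once, the value
$0$ once, and every other value in $(-\lambda,\lambda)$ twice. The factor
$\cos2N\theta$ has $2\ell$ zeros in $(-\lambda,\lambda)$. Hence
\be\label{kN}
k_j=4\ell+1+\sum_{z\in Y}\chi(z-j\alpha)\,,\qquad
\chi(z)=\begin{cases}1,&z=0\,,\\ 2,&0<|z|<\lambda\,,\\
0,&\text{otherwise}\,.\end{cases}
\ee
Odd changes are possible because the second preimage of $\Theta=0$ is at
infinity. The two extreme values of $\ell$ give two results.

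\medskip
{\it For $\ell=1$ the function (\ref{fN}) realizes every sequence of kink
numbers $k_0,\dots,k_{N-1}\ge5$.} Here $\lambda=3\alpha/4$, so a point of $Y$
with $|z-j\alpha|<\alpha/4$ contributes to $k_j$ and to no other kink number.
For each $j$, put $\lfloor(k_j-5)/2\rfloor$ points of $Y$ in the interval
$(j\alpha,j\alpha+\alpha/4)$, and add the point $j\alpha$ if $k_j$ is even.
Eq.~(\ref{kN}) then gives the prescribed numbers. At every step $f$ maps the
kink of $V_{j+1}$ in $|\phi|<1$ with $-3\alpha/4<\Theta<-\alpha/4$ onto the kink
of $V_j$ with $\alpha/4<\Theta<3\alpha/4$.

For $\ell=1$ the higher iterates of $f$ pass through the semicircle. If one
wants the periodicity to hold entirely on the real line, one can use the other
extreme.

\medskip
{\it For $\ell=N-1$ the function (\ref{fN}) permutes $N$ real intervals
cyclically, and it realizes any prescribed integer changes
$\Delta_j=k_{j+1}-k_j$ with $\sum_j\Delta_j=0$.} Now $\lambda=\pi/2-\alpha/4$.
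The $N$ arcs on which $\theta-\pi/2-l\alpha$ lies between $\alpha/4$ and
$3\alpha/4$, for $l=0,\dots,N-1$, are all contained in $(-\lambda,\lambda)$.
Their preimages in $(-1,1)$ are the required intervals. Their end points are
vacua of every $V_j$, so $f$ carries the kinks on them around the cycle.

Choose integers $c_j$ with $c_{j+1}-c_j=\Delta_j$, and first put $j\alpha$ in
$Y$ whenever $c_j$ is odd. By Eq.~(\ref{kN}), all the numbers $n_j=k_j-c_j$ are
then odd. Next consider the disjoint arcs
$A_j=\{z:|z-j\alpha-\pi/2|<\alpha/4\}$. A point of $A_j$ that is not a multiple
of $\alpha$ adds nothing to $k_j$ and adds two to every other kink number.
Adding $(n_j-\min_ln_l)/2$ such points to $Y$ for each $j$ makes $k_j-c_j$
independent of $j$, as required. In particular, for any $n$ one can arrange that
successive applications of $f$ create $n,2n,\dots,(N-1)n$ kinks in total, and
that the next application destroys them all.

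\medskip\noindent{\bf Example:}
For $N=3$ and $\ell=1$ we have $\tau=1$, $D=1+6\phi^2+\phi^4$ and
\be
g=\frac{2\phi+\sqrt3\,(1+\phi^2)}{1+\phi^2-2\sqrt3\,\phi}\,.
\ee
Using $\cos2\Theta=(1-\phi^2)^2/D$, we find for $Y=\{0\}$
\be
V_0=4\phi^2\,W\,,\qquad
V_{1,2}=\Bigl[\tfrac{\sqrt3}{2}(1+\phi^2)\pm\phi\Bigr]^2W\,,
\ee
where
\be
W=\frac{(1-\phi^2)^2\,(1-52\phi^2-90\phi^4-52\phi^6+\phi^8)^2}{8D^5}\,.
\ee
The function $W$ has six real zeros, so the kink numbers are $(6,5,5)$. This
deformation of period three destroys a single kink and restores it two steps
later.

\medskip
Finally we show that the threshold five is optimal, whatever deformation
function is used. {\it For $N\ge3$ there is no cycle with $k_0=k_2=4$ and $k_1$
odd, $k_1\ge61$.}

Suppose there is one. Then $M$ is a rotation and Eq.~(\ref{count}) applies. The
five vacua of $V_0$ cut the real line into six intervals. On each of them $B$
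has no critical point and avoids $Z_0$, so it is injective there. Hence
$\nu\le6$, and since $V_1$ has at least $62$ vacua, $I$ contains at least eleven
points of $Z_1$. It contains at most five points of $Z_0=M(Z_1)$ and at most
five of $Z_2=M^{-1}(Z_1)$. So there is a point
\be\label{z}
z\in I\qquad\text{with}\qquad M(z)\notin I\,,\quad M^{-1}(z)\notin I\,.
\ee
These two images are distinct, and at most one of them is $w=B(\infty)$. So
$B(\T)$ is a proper arc, and we may regard $B$ as a real-valued function on the
circle $\T$. The number of solutions of $B=y$ on $\T$ then has the parity of the
number of local extrema among them. All the finite extrema lie over $S$.

If $\phi=\infty$ were an extremum, Eq.~(\ref{count}) would give all the $k_j$
the same parity. So it is not. The number of finite extrema is then even, and
$k_j+1$ is odd exactly when $w\in Z_j$. Therefore $w\in Z_0$ and $w\notin Z_1$,
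so $w\notin S$. Moreover $I=B(\T)$, the point $w$ is interior to $I$, and both
ends of $I$ belong to $S$.

The two ends and $w$ account for at least three vacua of $V_0$. Each point of
$S$ interior to $I$ accounts for at least two more, so there is at most one such
point. Thus $I$ consists of at most two of the closed arcs into which $S$
divides $\T$. The rotation $M$ permutes these arcs and fixes none, and $I$
overlaps $M(I)$ in an arc. Hence $I=\Gamma\cup M(\Gamma)$ for one such arc
$\Gamma$. This contradicts Eq.~(\ref{z}).

The threshold is a consequence of rationality. If we take
$\Theta=\frac34\alpha\tanh\phi$ in Eq.~(\ref{VN}) and omit the factor
$\cos^2(2N\theta)$, then $\Theta'$ never vanishes and each zero in the window
gives one vacuum. Placing $k_j+1$ points of $Y$ in
$(j\alpha,j\alpha+\alpha/4)$ then realizes any sequence $k_j\ge1$ with real
analytic potentials.

\section{Conclusions and Open Questions}

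We have shown that every periodic deformation of rational potentials has the
normal form (\ref{nf}). For polynomial potentials this explains two features of
the deformation of Khare and Saxena. The period must be two, apart from cycles
of $\phi^4$ models, and the number of kinks created must be even. The possible
pairs of kink numbers are all the even pairs together with the odd sums of the
pairs (\ref{gen}). For smooth rational potentials, on the other hand, every
period occurs, including every prime and every power of two, and any number of
kinks can be created or destroyed at each step. The questions of \cite{KS} on
higher periods and on odd changes of the kink number thus have a negative answer
for polynomial potentials and a positive one for rational potentials.

Some questions remain.

\begin{enumerate}

\item For $N\ge3$, which sequences containing an entry $k_j\le4$ occur for
rational potentials? We have shown only that some do not.

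\item Is there a similar classification for trigonometric potentials of
sine-Gordon type, with the kinks counted per period of the field?

\item Which deformations of infinite order keep a potential polynomial under all
iterations, and how fast can the kink number then grow?

\item The kinks of a cycle share the integral (\ref{quad}). Are there relations
between their vibrational spectra?

\end{enumerate}

\end{document}
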